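\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\tL}{\widetilde L}
\newcommand{\F}{\mathfrak F}
\newcommand{\hF}{\widehat{\mathfrak F}}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\bP}{\overline\Phi}
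\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Conjugacy of Cartan subalgebras]{Conjugacy of Cartan subalgebras in
extended affine, Borcherds and toroidal Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all Cartan subalgebras are conjugate in a Lie superalgebra with an
invariant form whose roots, taken modulo null roots, admit a height function,
subject to a tameness condition. This applies to extended affine Lie algebras,
to tame extended affine Lie superalgebras not of type $A(1,1)$, to Borcherds
superalgebras, and to all their toroidal extensions. The proof works over any
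field of characteristic $0$ and treats all these algebras at once.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to find a common source for the conjugacy theorems
of Kac--Moody theory and of the theory of extended affine Lie algebras (EALAs),
and to obtain from it conjugacy in several further families. By a \emph{Cartan
subalgebra} of a Lie superalgebra $L$ we mean a subalgebra of the even part
which acts diagonalizably on $L$ and is its own centralizer in the even part.
\smallskip

{\bf Conjugacy Theorem.} {\it Let $k$ be a field of characteristic $0$. Let $L$
be one of the following algebras over $k$, and $H$ its given Cartan subalgebra:
\begin{enumerate}
\item[\rm (i)] an EALA or, more generally, a tame extended affine Lie
superalgebra with no component of type $A(1,1)$;
\item[\rm (ii)] a symmetrizable Kac--Moody algebra or, more generally, a
Borcherds superalgebra with a height function;
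\item[\rm (iii)] a toroidal extension, in any number of variables, of an algebra
in {\rm (i)} or {\rm (ii)}, or of a split basic classical Lie superalgebra.
\end{enumerate}
Then for every Cartan subalgebra $H'$ of $L$ some automorphism of $L$ maps $H'$
onto $H$.}
\medskip

The precise definitions, with their finiteness conventions, are in
\S\ref{sec:ex}. Let us first recall what was known.

For split semisimple Lie algebras the theorem is Chevalley's
\cite[VIII, \S3]{Bbk}. It is what makes the root system an invariant of the
algebra. In infinite dimensions it has been extended in two directions, by
unrelated methods.

(a) In a symmetrizable Kac--Moody algebra the roots have a height, with finitely
many roots on each level. Peterson and Kac \cite{PK} proved conjugacy using
highest weight modules and the flag variety.

(b) In an EALA of nullity at least $2$ there is no such height, but there are
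only finitely many roots modulo the null roots. Here conjugacy is the outcome of
four papers by Chernousov, Gille, Neher, Pianzola and Yahorau. It was first
proved for the centreless core, by means of torsors over Laurent polynomial
rings when this is a multiloop algebra \cite{CGP}, and by specialization when it
is $\lsl_\ell$ of a quantum torus \cite{CNP1}. The conjugating automorphism was
then lifted to the EALA in \cite{CNPY} and, with the help of $K_1$ of quantum
tori, in \cite{CNP2}. This proof depends on the classification of the possible
cores. It assumes that $H'$ belongs to a second EALA structure and, in the
multiloop case, that $k$ is algebraically closed.

For superalgebras, Bar Sever \cite{Ba} recently treated the affine Kac--Moody
case. We are not aware of earlier results for extended affine superalgebras of
nullity at least $2$, for Borcherds algebras with imaginary simple roots such as
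the Monster Lie algebra, or for toroidal extensions of Kac--Moody algebras of
indefinite type. The last family lies outside both (a) and (b).

What (a) and (b) have in common is that \emph{the roots have a height modulo the
null roots}. Together with an invariant form and a tameness condition, this
defines the \emph{polarized} pairs $(L,H)$ of \ref{def}. The tameness condition
involves an ideal $\F$ of the even part $\g$ which acts nilpotently on $L$; for
an EALA it is the centre of the core. For a real valued homomorphism $\la$ on
the root lattice, let $\g_{\la<0}$ be the sum of the even root spaces on which
$\la$ is negative.
\smallskip

{\bf Main Theorem.} {\it Let $(L,H)$ be a polarized Lie superalgebra.
\begin{enumerate}
\item[\rm (A)] If a subalgebra $A$ of $\g$ acts diagonalizably on $L$, then
$\dim A\le\dim H$, and $g(A)\subset H+\g_{\la<0}+\F$ for some elementary
automorphism $g$ and some $\la$.
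\item[\rm (B)] Every Cartan subalgebra of $L$ is mapped onto $H$ by an
automorphism of $L$ which preserves the invariant form.
\end{enumerate}}
\smallskip

In particular the root system of a polarized Lie superalgebra, with its
multiplicities, depends only on the algebra.

Most of the work goes into (A). We follow the idea by which Babbitt and
Varadarajan \cite{BV} reduce a formal connection with nilpotent leading term;
see also \cite{MP,BS}. One puts the leading term of an element of $A$ into an
$\lsl_2$-triple, conjugates the remaining terms into a transversal slice, and
then changes the grading in the direction of the triple until a new leading term
appears. Three things have to be supplied in our setting: a Jacobson--Morozov
theorem (Proposition~\ref{JM}), a bounded quantity which increases at every step
(Proposition~\ref{grow}), and a completion in which the steps can be performed
(\S\ref{sec:red}). Once (A) is known, a Cartan subalgebra is conjugate to $H$ in
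a second completion of $L$, and a density argument shows that the conjugating
automorphism preserves $L$. We work in $L$ itself throughout, so no lifting
problem arises.

\begin{remark}
A word on what is not proved. The theorem of \cite{PK} covers all maximal
abelian diagonalizable subalgebras. These need not be conjugate in higher
nullity, as multiloop algebras show \cite{CGP}, and for them we only assert (A).
The invariant form is used in an essential way, so the non-symmetrizable
algebras considered in \cite{Ba} are not covered. Algebras of type $A(1,1)$ are
covered only when they satisfy axiom (P3) below. We do not know whether (B)
remains true without (P2) or (P3).
\end{remark}
\medskip

{\em Notation.} The field $k$ has characteristic $0$, $L$ is a Lie superalgebra
over $k$, and $\g$ is its even part. Unless stated otherwise, the words
\emph{locally nilpotent} and \emph{diagonalizable} refer to the adjoint action
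on $L$. A subalgebra of $\g$ is \emph{toral} if $L$ is the sum of its common
eigenspaces. An automorphism is \emph{elementary} if it is a product of
automorphisms $\exp\ad x$ with $x\in\g$ locally nilpotent. Root vectors are
always even or odd. The set of roots occurring in $x$ is denoted $\supp x$.

\section{Polarized Lie superalgebras}\label{sec:pol}

In this section we state the axioms and derive the properties of real roots
which will be needed.

\subsection{Definition}\label{def}
Let $H$ be a Cartan subalgebra of $L$, with root spaces $L_\al$ and set of roots
$\Phi\subset H^*$. We count $0$ as a root and put $\g_\al=\g\cap L_\al$, so that
$\g_0=H$. Let $\Gamma$ be the subgroup of $H^*$ generated by $\Phi$. The first
axiom is:
\begin{itemize}
\item[(P1)] $L$ has a nondegenerate invariant even supersymmetric bilinear form
$(\cdot|\cdot)$, all $L_\al$ are finite-dimensional, and $\Gamma$ is finitely
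generated.
\end{itemize}
The form pairs $L_\al$ perfectly with $L_{-\al}$ and is nondegenerate on $H$.
Define $t_\al\in H$ by $(t_\al|h)=\al(h)$ and put $(\al|\be)=(t_\al|t_\be)$. If
$x\in L_\al$ and $y\in L_{-\al}$ have the same parity, then $[x,y]=(x|y)t_\al$.
Let $Z\subset H$ be the even part of the centre of $L$. The elements of
\[
\Gamma^0=\{\de\in\Gamma:(\de|\Gamma)=0\}=\{\de\in\Gamma: t_\de\in Z\}
\]
are called \emph{null}. A root $\al$ is \emph{real} if it is not null and
$\g_\al$ contains a non-zero locally nilpotent element. We call $(L,H)$
\emph{polarized} if it satisfies (P1) and the following two axioms.
\begin{itemize}
\item[(P2)] There are a subgroup $\Delta\subset\Gamma^0$ and a homomorphism
$p\colon\Gamma/\Delta\to\RR$ such that the image $\bP$ of $\Phi$ in
$\Gamma/\Delta$ has the following properties:
\begin{itemize}
\item[(a)] $p$ is \emph{proper}, i.e., $\{a\in\bP:|p(a)|\le c\}$ is finite for
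all $c\in\RR$;
\item[(b)] $(a+\ZZ\bar\al)\cap\bP$ is finite for all $a\in\bP$ and all real
roots $\al$.
\end{itemize}
\item[(P3)] There is an ideal $\F$ of $\g$ which acts nilpotently on $L$ and
contains all locally nilpotent elements of the spaces $\g_\de$,
$\de\in\Gamma^0$.
\end{itemize}
We refer to the elements of $\bP$ as \emph{classes}. Only (P1) is used in
\ref{strings}--\ref{real}.

\subsection{Finite gradings and weight filtrations}\label{strings}
A homomorphism $\mu$ from $\Gamma$ to a torsion-free abelian group defines a
grading of $L$, with components $L_{\mu=t}$. When the group is ordered we also
write $L_{\mu<t}$, and so on. We call $\mu$ a \emph{finite grading} if all
$L_{\mu=t}$ are finite-dimensional and $\mu$ is injective on $\Gamma^0$. The
identity of $\Gamma$ is an example.

Let $\mu$ be a finite grading, $r\neq0$, and let $y\in\g_{\mu=r}$ be locally
nilpotent. Put $Y=\ad y$. For fixed $t$ and large $m$ we have $Y^mL_{\mu=t}=0$
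and, by transposition, $Y^mL_{\mu=t-mr}=0$. By the decomposition of a chain of
linear maps between finite-dimensional spaces into intervals \cite{CB}, $L$
therefore has a homogeneous basis consisting of finite \emph{strings}
\[
u,\ Yu,\ \ldots,\ Y^\ell u\qquad(Y^{\ell+1}u=0).
\]
Give $Y^iu$ the \emph{weight} $2i-\ell$, and let $W^n$ be the span of the basis
vectors of weight $\ge n$. Then
\[
W^n=\textstyle\sum_{j-i\ge n}\ \im Y^j\cap\ker Y^{i+1}\qquad(i,j\ge0).
\]
This is Deligne's monodromy filtration \cite[1.6]{D}. The formula shows that it
is respected by all $k[Y]$-linear maps between sums of finite strings. Since a
string is an $\lsl_2$-module, the filtration is also compatible with tensor
products and graded duals. Applying this to the product and the form of $L$
gives the first two of the following properties; the third is clear.
\begin{itemize}
\item[(W1)] $[W^m,W^n]\subset W^{m+n}$. In particular $W^1\cap\g_{\mu=0}$ acts
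nilpotently on each $L_{\mu=t}$.
\item[(W2)] The annihilator of $W^n\cap L_{\mu=t}$ in $L_{\mu=-t}$ is
$W^{1-n}\cap L_{\mu=-t}$.
\item[(W3)] $YW^n\subset W^{n+2}$, and for $n\ge0$ we have $\im Y^n\cap\ker
Y\subset W^n\subset\im Y^n$.
\end{itemize}

\begin{lemma}\label{comp}
In the setting of {\rm\ref{strings}}, suppose that $t_\al\in W^0$ for all
$\al\in\Phi$. Write $y=y'+y''$, where $y'$ is the sum of the components of $y$
with non-null root. Then $y'\in Y^2\g_{\mu=-r}$, and $y''$ is a locally
nilpotent root vector.
\end{lemma}

\begin{proof}
Distinct roots of the same degree do not differ by a null vector, so they are
separated by the $t_\al$. Hence $y''$ is a root vector, and each $W^n$, being
stable under the $t_\al$, is spanned by root vectors. It follows from (W3) that
every component $y_\al$ of $y$ satisfies $[y_\al,W^n]\subset W^{n+2}$.

Let $\al\in\supp y'$ and let $n$ be maximal with $y_\al\in W^n$. By (W2) there
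is $v\in W^{-n}\cap\g_{-\al}$ with $(y_\al|v)=1$, so $t_\al=[y_\al,v]\in
W^{2-n}$. As $\ad t_\al$ is diagonalizable and non-zero, (W1) forces $n\ge2$.
Thus $y'\in W^2\subset\im Y^2$.

For fixed $t$ and large $m$ we have $(\ad y'')^mL_{\mu=t}\subset W^m\cap
L_{\mu=t+mr}\subset Y^mL_{\mu=t}=0$.
\end{proof}

The next lemma is Morozov's, cf.\ \cite[VIII, \S11]{Bbk}, with an added
statement on integrability.

\begin{lemma}\label{morozov}
Let $\mu$ be a finite grading and $r\ne0$. Let $0\ne e\in\g_{\mu=r}$ be locally
nilpotent with $e\in(\ad e)^2\g_{\mu=-r}$. Then there is an $\lsl_2$-triple
$(e,h,f)$ with $h\in\g_{\mu=0}$ and $f\in\g_{\mu=-r}$ which is
\emph{integrable}, in the sense that $L$ is a sum of finite-dimensional
modules for it.
\end{lemma}

\begin{proof}
Choose $z\in\g_{\mu=-r}$ such that $h=[e,z]$ satisfies $[h,e]=2e$. We use
\ref{strings} for $y=e$. The operator $\ad h$ preserves each $W^n$. We claim
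that it acts as the scalar $n$ on $W^n/W^{n+1}$. For a string $u,\ldots,Y^\ell
u$, the identity
\[
[Y^{\ell+1},\ad z]=(\ell+1)(\ad h-\ell)Y^\ell
\]
shows that $Y^\ell(\ad h+\ell)u=(\ad h-\ell)Y^\ell u$ lies in $\im
Y^{\ell+1}\cap\ker Y\subset W^{\ell+1}$. Since $Y^\ell$ maps
$W^{-\ell}/W^{1-\ell}$ bijectively onto $W^\ell/W^{\ell+1}$, we get $(\ad
h+\ell)u\in W^{1-\ell}$. Applying powers of $Y$ proves the claim.

In particular $\ad h+2$ is invertible on $\ker Y\cap\g_{\mu=-r}\subset W^0$.
This space contains $[h,z]+2z$. Choose $w$ in it with $(\ad h+2)w=(\ad h+2)z$,
and put $f=z-w$. Then $(e,h,f)$ is an $\lsl_2$-triple.

For fixed $c$, take the sum over all $(t,n)$ with $2t-nr=c$ of the generalized
$n$-eigenspaces of $\ad h$ in $L_{\mu=t}$. It is a module for the triple, and
$L$ is the sum of these modules. By the claim, its dimension is the number of
basis vectors of degree $t$ and weight $n$ with $2t-nr=c$. These fill out whole
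strings. Each such string has a member of weight $0$ or $1$, whose degree
satisfies $2t\in\{c,c+r\}$. So there are only finitely many of them.
\end{proof}

\subsection{Real roots}\label{real}
Let $\al$ be real and let $0\ne e\in\g_\al$ be locally nilpotent. Take for $\mu$
the identity of $\Gamma$. By (W1) we have $W^1\cap H\subset Z$, so all $t_\be$
lie in $W^0$ by (W2). Lemmas \ref{comp} and \ref{morozov} now give an integrable
triple $(e,\al^\vee,f)$ with $f\in\g_{-\al}$. As $\al^\vee\in kt_\al$, we have
$(\al|\al)\neq0$.

The usual consequences follow from the representation theory of $\lsl_2$. The
spaces $\g_{\pm\al}$ are one-dimensional, since $\ad e$ maps $\g_{-\al}$
injectively into $kt_\al$. We have $\al^\vee(\Gamma)\subset\ZZ$ and
$\al^\vee(\Gamma^0)=0$. The $\al$-strings in $\Phi$ are finite and unbroken.
Finally, the reflection $s_\al$ is induced by an automorphism of $L$, so it
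permutes the roots and the real roots.

\subsection{The ideal $\F$}\label{F}
Assume (P3). The ideal $\F$ is spanned by root vectors. If $\F\cap\g_\al\ne0$
then $t_\al\in\F$ acts nilpotently, so $\al$ is null. Hence
\begin{equation}\label{F1}
\F\cap H\subset Z,\qquad [\F,\g_\al]=0\quad\text{for }\al\notin\Gamma^0 .
\end{equation}
The series
\begin{equation}\label{F2}
L\supset[\F,L]\supset[\F,[\F,L]]\supset\cdots\supset0
\end{equation}
is a finite filtration by graded $\g$-submodules, and $\F$ acts trivially on its
quotients. In particular, whether an element of $\g$ is locally nilpotent
depends only on its image in $\g/\F$. All congruences below are modulo $\F$ or
its completion.

\subsection{The Tits cone}\label{tits}
Assume (P2). Let $\cT$ be the set of proper homomorphisms
$q\colon\Gamma/\Delta\to\RR$ which have the same sign as $p$ on all but finitely
many classes. It is convex, and for $q,q'\in\cT$ and $c\in\RR$
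\begin{equation}\label{tits1}
\{a\in\bP: q(a)\le c,\ q'(a)\ge-c\}\quad\text{is finite.}
\end{equation}
Moreover, \emph{$\cT$ is stable under the reflections in real roots}. Indeed, if
$q\in\cT$ then $q\circ s_\al$ is proper. If $q(\be)$ and $q(s_\al\be)$ have
different signs, then the $\al$-string from $\be$ to $s_\al\be$ contains a root
$\ga$ with $|q(\ga)|\le|q(\al)|$. This leaves finitely many possibilities for
$\bar\ga$, and hence for $\bar\be$ by (P2)(b).

Let $V\subset H$ be the $\QQ$-span of the coroots $\al^\vee$ of the real roots.

\begin{lemma}\label{length}
Assume {\rm(P1)} and {\rm(P2)}.

{\rm(a)} If $\al,\be$ are real and $(\al|\be)\ne0$, then
$(\al|\al)/(\be|\be)\in\QQ_{>0}$.

{\rm(b)} There are a function $\ell$ from the real roots to a finite subset of
$\QQ_{>0}$ and a symmetric $\QQ$-bilinear form $B$ on $V$ such that
$B(\al^\vee,v)=\al(v)/\ell(\al)$ for all real $\al$ and all $v\in V$.
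\end{lemma}

\begin{proof}
(a) The quotient equals $\al(\be^\vee)/\be(\al^\vee)$. Suppose it is negative.
Then $w=s_\al s_\be$ acts on the plane spanned by $\bar\al,\bar\be$ with
determinant $1$ and trace $\al(\be^\vee)\be(\al^\vee)-2\le-3$. Its eigenvalues
are $-\tau$ and $-\tau^{-1}$ with $\tau>1$. The classes $w^n\bar\al$ are
distinct, and $p(w^n\bar\al)=c_1(-\tau)^n+c_2(-\tau)^{-n}$ with $c_1\ne0$ since
$p$ is proper. These numbers alternate in sign for large $n$, contradicting
$p\circ w\in\cT$.

(b) Divide the real roots into connected components for the relation of
non-orthogonality. Roots in different components are linearly independent, so
there are finitely many components. In each of them choose a root $\al_0$ and
put $\ell(\al)=(\al|\al)/(\al_0|\al_0)$.

The form $(\cdot|\cdot)/(\al_0|\al_0)$ takes rational values on the group
generated by the component. Let $M$ be this group modulo its radical, $M^*$ the
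dual lattice, and choose $n\geq1$ with $nM\subset M^*$ and $nM^*\subset M$. Then
$n\ell(\al)\in\ZZ$. Since $2\al/\ell(\al)\in M^*$, also $4n/\ell(\al)\in\ZZ$. So
$\ell$ takes finitely many values. Finally $\al(\be^\vee)/\ell(\al)$ is
symmetric in $\al$ and $\be$. Its bilinear extension therefore respects the
linear relations among the coroots in both arguments, and defines $B$.
\end{proof}

\section{Examples: extended affine, Borcherds and toroidal algebras}\label{sec:ex}

We now show that the algebras of the Conjugacy Theorem are polarized. The later
sections do not depend on this one. A split basic classical Lie superalgebra is
polarized with $\Delta=0$, $p=0$ and $\F=Z$, since it has no non-zero even null
root. In the other cases the main point is (P3).

\begin{lemma}\label{commute}
Assume {\rm(P1)}. Let $x\in\g_\de$ with $\de$ null, and let $u\in L_\al$ be a
root vector with $(\al|\al)\ne0$. If $x$ and $u$ are locally nilpotent, then
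$[x,u]=0$.
\end{lemma}

\begin{proof}
We may assume $\de\ne0$ and $u\ne0$. For a non-zero root vector $v$, let $v^+$
be the last non-zero term of the sequence $(\ad x)^mv$. By the Leibniz rule,
\begin{equation}\label{leib}
[x,[u,v]]=0\ \text{ and }\ [u^+,v^+]\ne0\quad\Longrightarrow\quad[x,u]=0 .
\end{equation}
Choose $v\in L_{-\al}$ with $[u,v]=t_\al$; then $[x,[u,v]]=0$. The vector $u^+$
is the highest term of $\exp(\ad x)u$ for any real grading in which $\de$ is
positive, so it is locally nilpotent. Let $\al'\in\al+\ZZ\de$ be its root.

If $u$ is even, then $\al'$ is real and $v^+$ has weight $-2$ for its coroot, so
$[u^+,v^+]\ne0$. If $u$ is odd, choose $w$ with $[u^+,w]=t_{\al'}$. Then
$[[u^+,u^+],w]=-2(\al|\al)u^+\ne0$, so $2\al'$ is real with root vector
$[u^+,u^+]$. Now $v^+$ has weight $-1$, and $2[u^+,[u^+,v^+]]=[[u^+,u^+],v^+]\ne0$.
In both cases \eqref{leib} applies.
\end{proof}

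\subsection{Extended affine Lie superalgebras}\label{ealsa}
We call $(L,H)$ \emph{extended affine} if it satisfies (P1) and the image $\bP$
of $\Phi$ in $\Gamma/\Gamma^0$ is finite. Such algebras satisfy the axioms of
Yousofzadeh \cite{Y}, to which we have added finiteness conditions. The
\emph{core} $L_c$ is the ideal generated by the $L_\al$ with $\al$ not null; it
is generated by them as a subalgebra. We call $L$ \emph{tame} if $L_c$ contains
its centralizer. A \emph{component of type $A(1,1)$} is a set of classes
\[
\{\pm\be,\ \pm\ga,\ \tfrac12(\pm\be\pm\ga)\},\qquad(\be|\ga)=0,\quad
(\be|\be)=-(\ga|\ga)\ne0,
\]
which is orthogonal to all other classes.

An EALA as in \cite[2.3]{CNP2} is tame by definition. It has finite-dimensional
root spaces, and $\bP$ is a finite root system; see \cite{N1,N2} and
\cite[2.4--2.6]{CNP2}. These are the only facts about EALAs that we use.

\begin{proposition}\label{ea}
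A tame extended affine Lie superalgebra with no component of type $A(1,1)$ is
polarized.
\end{proposition}

\begin{proof}
Axiom (P2) holds with $\Delta=\Gamma^0$ and $p=0$. Let $\F$ be the even part of
the centre of $L_c$. It is an ideal of $\g$ with $[\F,[\F,L]]=0$. By tameness it
suffices to show that a locally nilpotent $x\in\g_\de$, with $\de\ne0$ null,
commutes with every root vector $0\ne u\in L_\al$, $\al$ not null. All such $u$
are locally nilpotent, because $\bP$ is finite and $\Gamma/\Gamma^0$ is
torsion-free. By Lemma~\ref{commute} we may assume $(\al|\al)=0$. Then $u$ is
odd by \ref{real}. Choosing $w$ with $[u,w]=t_\al$, we get
\begin{equation}\label{cliff}
(\al|\be)\,v=[u,[w,v]]+[w,[u,v]]\qquad(v\in L_\be).
\end{equation}
Put $a=\bar\al$, and consider the maximal unbroken strings $b,b+a,\ldots,b+na$
in $\bP$ with $(a|b)\ne0$. By \eqref{cliff} they have $n\ge1$.

Suppose that $b+a$ is anisotropic for one of them. Let $v\ne0$ be a root vector
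of class $b$. Then $x$ commutes with $[u,v]$ by Lemma~\ref{commute}. Since
$b-a\notin\bP$, formula \eqref{cliff} for $u^+$ and $v^+$ gives $[u^+,v^+]\ne0$.
So $[x,u]=0$ by \eqref{leib}.

It remains to exclude the case that $b+a$ is isotropic for all these strings.
Looking at the negative of a string, we see that $b+(n-1)a$ is isotropic too. As
the norm is a non-constant affine function along the string, $n=2$. Thus each
string has the form $\ga,m,\be$, with $m$ isotropic, $\ga=m-a$ and $\be=m+a$.
Here $(\be|\ga)=0$ and $(\be|\be)=-(\ga|\ga)=2(a|m)$. An anisotropic root or its
double is real, by the proof of Lemma~\ref{commute}, so \ref{real} and
Lemma~\ref{length}(a) apply to anisotropic classes.

Let $\ga',m',\be'$ be a second such string. The class $\be'$ is not orthogonal
to $\be-\ga=2a$. After replacing $m'$ by $-m'$ if necessary, we therefore have
$(\be'|\be')/(\be|\be)\in\QQ_{>0}$. Then $(\be'|\ga)=(\ga'|\be)=0$. Hence
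$(\be|\be')=2(a|\be')=(\be'|\be')$, and likewise $(\be|\be')=(\be|\be)$. It
follows that $(s_\be s_{\be'})^j\be=\be+2j(\be-\be')$, so $\be'=\be$ by
finiteness.

Thus $\pm m,\pm\be,\pm\ga$ are the only classes not orthogonal to $a$. If a
class $c$ is orthogonal to $a$ but not to $\be$, then $s_\be c$ is one of these
six, which gives $c=\pm a$. So $\{\pm a,\pm m,\pm\be,\pm\ga\}$ is a component of
type $A(1,1)$, a contradiction.
\end{proof}

\subsection{Borcherds superalgebras}\label{bor}
Let $H$ be a finite-dimensional space with a nondegenerate symmetric form. Let
$(\al_i)_{i\in I}$ be a family in $H^*$ which generates a finitely generated
group $\Gamma$, each index being declared even or odd. Assume that the
$(\al_i|\al_j)$ lie in an ordered subfield of $k$ and are $\le0$ for $i\ne j$.
When $(\al_i|\al_i)>0$, assume that $2(\al_i|\al_j)/(\al_i|\al_i)$ is an
integer, and an even one if $i$ is odd. The \emph{Borcherds superalgebra} $L$ is
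the corresponding contragredient algebra, generated by $H$ and the $e_i,f_i$; see
\cite{Bo,R}. A \emph{height function} is a homomorphism $p\colon\Gamma\to\RR$
such that all $p(\al_i)>0$ and $\{i:p(\al_i)\le c\}$ is finite for all $c$.
Symmetrizable Kac--Moody algebras have one. So does the Monster Lie algebra,
whose simple roots are $(1,n)$ for $n=-1,1,2,\ldots$: take $p(m,n)=2m+n$.

\emph{If there is a height function, then $(L,H)$ is polarized.} Axiom (P1) is
standard, and (P2) holds with $\Delta=0$ by \ref{real}. For (P3) we use the
grading of $L$ by the free abelian group on $I$. A positive degree which occurs
in $L$ has connected support $J\subset I$. If its image in $\Gamma$ is null,
then the sign conditions show that $J$ is a connected component of $I$, and that
either $J$ is a single isotropic vertex or $(\al_i|\al_i)>0$ for all $i\in J$.

Let $\F$ be spanned by $Z$ and the $e_i,f_i$ of the isolated even isotropic
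vertices. It is an ideal which acts nilpotently on $L$. An even root vector $x$
with positive null root is congruent to a sum $\sum x_J$ over components of the
second kind. For $i$ in such a component, $f_i$ is locally nilpotent. If $x$ is
locally nilpotent too, then $[x,f_i]=0$ by Lemma~\ref{commute}. So each $x_J$
commutes with all the $f_i$, and hence is zero. Negative roots are treated in
the same way.

\subsection{Toroidal extensions}\label{tor}
Let $(L,H)$ be polarized, $\Lambda=\ZZ^n$ and $R=k[\Lambda]$. For
$\theta\in\Hom(\Lambda,k)$ define $\partial_\theta(t^\xi)=\theta(\xi)t^\xi$. Let
$D$ be a graded Lie algebra of derivations of $R$ which contains all
$\partial_\theta$ and is spanned by elements $t^\xi\partial_\theta$ with
$\theta(\xi)=0$. Let $C$ be its graded dual. A \emph{toroidal extension} of $L$
is the superalgebra
\[
E=(L\otimes R)\oplus C\oplus D
\]
with the product and form of \cite[1.2 and 2.5]{CNP2}, for any affine cocycle.
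Thus $C$ is an abelian ideal, $L\otimes R\oplus C$ is an ideal which centralizes
$C$, and $E/C=(L\otimes R)\rtimes D$. The subalgebra $H\oplus C^0\oplus D^0$ is
a Cartan subalgebra with roots $\Phi\times\Lambda$, and $\Lambda$ is null.

\emph{The algebra $E$ is again polarized.} Axiom (P1) is clear. A real root of
$E$ projects to a real root of $L$, so (P2) holds with $\Delta\oplus\Lambda$ and
$p$. The ideal $\F\otimes R\oplus C$ acts nilpotently on $E$; note that
$Z\subset\F$. Let $x$ be a locally nilpotent even root vector with null root
$(\de,\xi)$. If $\de\ne0$ then $x=v\otimes t^\xi$ with $v$ locally nilpotent, so
$v\in\F$. If $\de=0$ then $x=h\otimes t^\xi+c+t^\xi\partial_\theta$ acts on
$L_\al\otimes t^\eta$ as multiplication by $(\al(h)+\theta(\eta))t^\xi$, and
$\theta(\xi)=0$. Local nilpotence forces $\theta=0$ and $h\in Z$. This proves
(P3).

\section{Homogeneous $\lsl_2$-triples}\label{sec:sl2}

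From now on $(L,H)$ is polarized.

\subsection{The subalgebra of degree zero}\label{zero}
Let $\mu$ be a finite grading. A root $\al\ne0$ of $\g_{\mu=0}$ is not null. Its
root vectors are locally nilpotent, because they shift roots inside the
finite-dimensional spaces $L_{\mu=t}$. So $\al$ is real. The radical of
$\g_{\mu=0}$ therefore lies in $H$, and $\g_{\mu=0}$ is split reductive with
Cartan subalgebra $H$.

Let $\mathbf G$ be the split simply connected group of its derived algebra, and
$G_\mu=\mathbf G(k)$. This group is generated by its root subgroups, and acts on
$L$ by elementary automorphisms which preserve $\mu$-degrees and $\F$. We use
three standard facts \cite[4.21, 5.15, 8.2]{BT}:
\begin{itemize}
\item[(G1)] a subalgebra of the derived algebra which consists of nilpotent
elements is $G_\mu$-conjugate into the span of the positive root spaces;
\item[(G2)] an element of $\g_{\mu=0}$ which acts diagonalizably on $\g_{\mu=0}$
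is $G_\mu$-conjugate into $H$;
\item[(G3)] $G_\mu=\mathbf B_1(k)\mathbf N(k)\mathbf B_2(k)$, where $\mathbf N$
is the normalizer of the standard torus and $\mathbf B_1,\mathbf B_2$ are any
two Borel subgroups containing this torus.
\end{itemize}

For $r\ne0$, a \emph{$(\mu,r)$-triple} is an integrable $\lsl_2$-triple
$(e,h,f)$ with $e\in\g_{\mu=r}$, $h\in H$ and $f\in\g_{\mu=-r}$. The following
result replaces the graded Jacobson--Morozov theorem of Vinberg \cite{V}.

\begin{proposition}\label{JM}
Let $\mu$ be a finite grading and $r\ne0$. Let $y\in\g_{\mu=r}$ be locally
nilpotent and not in $\F$. Then there are $\ga\in G_\mu$ and a $(\mu,r)$-triple
$(e,h,f)$ with $\ga y\equiv e$.
\end{proposition}

\begin{proof}
We use \ref{strings}. The subalgebra $\mathfrak u=W^1\cap\g_{\mu=0}$ acts
nilpotently on each $L_{\mu=t}$. Write $u\in\mathfrak u$ as $c+u'$, with $c$
central in $\g_{\mu=0}$ and $u'$ in the derived algebra. Then $u'$ is nilpotent
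in the derived algebra, hence on each $L_{\mu=t}$. So $c$ is both nilpotent and
diagonalizable on each $L_{\mu=t}$, that is, $c\in Z$. By (G1) we may assume,
after conjugating $y$, that $\mathfrak u$ lies in the sum of $Z$ and the
positive root spaces. Every $t_\al$ is then orthogonal to $\mathfrak u$, so
$t_\al\in W^0$ by (W2).

Lemma~\ref{comp} and (P3) give $y=y'+y''$ with $y''\in\F$ and $y'=(\ad y)^2z$ for
some $z\in\g_{\mu=-r}$. By \eqref{F1} we have $[y'',y']=0$ and
$[y'',z]\in\F\cap\g_{\mu=0}\subset Z$. Hence $y'=(\ad y')^2z$. Since $y'\equiv
y$, it is non-zero and locally nilpotent. Now apply Lemma~\ref{morozov} to $y'$,
and move $h$ into $H$ by (G2).
\end{proof}

\subsection{The gradings we use}\label{X}
Order $\RR^2$ lexicographically, and write its elements as $t=(t_1,t_2)$. Fix an
injective homomorphism $\iota\colon\Gamma^0\to\RR$, and put
\[
\cX=\{\mu=(\mu_1,\mu_2)\in\Hom(\Gamma,\RR^2):\ \mu_1\in\cT,\
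\mu_2|_{\Gamma^0}=\iota\}.
\]
This set is non-empty, convex and stable under the reflections in real roots.
Its elements are finite gradings, since $\mu_1$ is proper on classes and $\mu_2$
separates the roots in each class.

Let $\mu\in\cX$, $r>0$, and let $(e,h,f)$ be a $(\mu,r)$-triple. We view $h$ as
a homomorphism $\Gamma\to\ZZ$. It vanishes on $\Gamma^0$, because
$(t_\de|[e,f])=0$ for central $t_\de$. Put
\begin{equation}\label{nu}
\nu=\mu-\tfrac r2\,h .
\end{equation}
Then $e,h,f\in\g_{\nu=0}$. The word \emph{weight} will now refer to the
eigenvalues of $\ad h$.

\begin{lemma}\label{finite}
In the setting of {\rm\ref{X}} we have $h\in V$, and $\mu-sh\in\cX$ for all
$s\in\RR^2$ with $0\le s\le r/2$. The supports of $e$ and $f$ consist of real
roots. The number $B(h,h)$ lies in a finite set which depends only on $(L,H)$.
\end{lemma}

\begin{proof}
Each $L_{\nu=t}$ is a sum of finite-dimensional modules for the triple. Its
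weight spaces lie in components of the grading $\mu$, so they are
finite-dimensional. Considering the weights $0$ and $1$, we see that $L_{\nu=t}$
is finite-dimensional. Thus $\nu$ is a finite grading, and \ref{zero} applies to
it. In particular the roots in $\supp e$ and $\supp f$ are real, and $h$ is a
rational combination of coroots of $\g_{\nu=0}$.

The Weyl group of $\g_{\nu=0}$ fixes $\nu$, and the average of the orbit of $h$
is $0$. So $\nu$ is the average of the orbit of $\mu=\nu+\frac r2h$, whence
$\nu\in\cX$. The first component of $\mu-sh$ lies on the segment from $\mu_1$ to
$\nu_1$, so $\mu-sh\in\cX$.

The simple roots of a suitable base of $\g_{\nu=0}$ take the values $0,1,2$ on
$h$ \cite[VIII, \S11]{Bbk}. Their number is at most the rank of $\Gamma$. Now
$B(h,h)$ is determined by these values, the Cartan matrix and the lengths
$\ell(\al)$, and there are finitely many choices for each.
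\end{proof}

The next lemma is a form of the optimality of $h$ in the sense of Kempf
\cite{Ke}. We prove it directly, since $B$ may be indefinite.

\begin{lemma}\label{kempf}
In the setting of {\rm\ref{X}}, let $v\in V$ satisfy $\al(v)\ge0$ for all
$\al\in\supp e$. Then $B(h,v)\ge0$. If $B(h,v)=0$ then
$h\in[e_0,\g_{\mu=-r}]$, where $e_0$ is the sum of the components of $e$ with
$\al(v)=0$.
\end{lemma}

\begin{proof}
Let $\s$ be a simple factor of $\g_{\nu=0}$, with weight spaces $\s(j)$. For
$j\ge1$ let $\si_j$ be the sum of the roots of $\s(j)$. The determinant of
\[
(\ad x)^j\colon\s(-j)\to\s(j)\qquad(x\in\s(2))
\]
is a polynomial in the root coordinates of $x$, and the roots in each of its
monomials add up to $2\si_j$. It does not vanish at the component of $e$ in
$\s$. Hence $\si_j(v)\ge0$. If $\si_j(v)=0$, it takes the same value at the
component of $e_0$.

Let $\kappa$ be the Killing form of $\s$, and let $\al$ and $\be$ denote roots
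of $\s$. We have $\sum_\be\be(\al^\vee)\be=\frac12\kappa(\al^\vee,\al^\vee)\al$.
Also, $\kappa$ is a positive multiple of $B$ on the rational span of the coroots
of $\s$, both forms being invariant under the Weyl group. So there is $c>0$ with
$B(\al^\vee,v)=c\sum_\be\be(\al^\vee)\be(v)$ for all $\al$. For the component
$h_\s$ of $h$ in $\s$ this gives
\[
B(h_\s,v)=c\textstyle\sum_\be\be(h)\be(v)=2c\sum_{j\ge1}j\,\si_j(v)\ge0 .
\]
Summing over $\s$ proves the inequality.

If equality holds, all $\si_j(v)$ vanish. Then $(\ad e_0)^2$ is injective on the
weight $-2$ space of $\g_{\nu=0}$. Decompose $f$ into eigenvectors of $\ad v$.
The equation $(\ad e)^2f=-2e$ shows that its lowest eigenvalue is $\ge0$. So
$h=[e,f]$ gives $h=[e_0,f_0]$, where $f_0$ is the component for the eigenvalue
$0$.
\end{proof}

\begin{proposition}\label{grow}
In the setting of {\rm\ref{X}}, let $\si\in\g_{\mu=r}$ satisfy $[f,\si]=0$ and
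$\si\notin\F$. Suppose that $e+\si$ is locally nilpotent. Then there are $\ga\in
G_\mu$ and a $(\mu,r)$-triple $(e',h',f')$ such that
\[
\ga(e+\si)\equiv e'\qquad\text{and}\qquad B(h',h')>B(h,h).
\]
\end{proposition}

\begin{proof}
The weights of $\si$ are $\le0$, so $e+\si\notin\F$. By Proposition~\ref{JM} we
have $\ga_1(e+\si)\equiv e_1$ for some $\ga_1\in G_\mu$ and some
$(\mu,r)$-triple $(e_1,h_1,f_1)$. We first put the two triples in good relative
position. Use (G3) for Borel subgroups whose roots are $\le0$ on $h$,
respectively $\ge0$ on $h_1$. This gives
\[
\ga_1^{-1}=(l\,u)^{-1}\,w\,u_1l_1 ,
\]
where $w\in\mathbf N(k)$, $l$ fixes $h$, $l_1$ fixes $h_1$, $u=\exp\ad n$ with
$n\in\g_{\mu=0}$ of negative $h$-weights, and $u_1$ is the exponential of an
element of positive $h_1$-weights. Put $(e',h',f')=wl_1(e_1,h_1,f_1)$ and
$\ga=wl_1\ga_1$. Then $(e',h',f')$ and $(le,h,lf)$ are $(\mu,r)$-triples, and
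$\ga(e+\si)\equiv e'$. The element $y=lu(e+\si)$ satisfies
\begin{equation}\label{grow1}
y=le+(\text{terms of $h$-weight}<2),\qquad
y\equiv e'+(\text{terms of $h'$-weight}>2).
\end{equation}

The supports of $le$ and $e'$ consist of real roots, which do not occur in $\F$.
By \eqref{grow1}, all of them satisfy $\al(h)\le2\le\al(h')$. We can therefore
apply Lemma~\ref{kempf} to both triples with $v=h'-h$, and obtain
\[
B(h',h')-B(h,h)=B(h,v)+B(h',v)\ge0 .
\]

Suppose that equality holds. For both triples, the element $e_0$ of
Lemma~\ref{kempf} is the sum of the components of $y$ with $\al(h)=\al(h')=2$.
It is locally nilpotent, since it raises weights in the finite-dimensional
spaces $L_{\nu=t}$. By the lemma, $v$ lies in $\im(\ad e_0)\cap\ker(\ad e_0)$.
By (W3) and (W1) it acts nilpotently on each $L_{\mu=t}$, so $v\in Z$. Thus $h$
and $h'$ define the same weights, and \eqref{grow1} gives $y\equiv le$, that is,
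\[
\exp(\ad n)(e+\si)\equiv e .
\]

Work in $\g/\F$, and let $j$ be the largest weight which occurs in $\si$ or in
$[n,e]$. The component of weight $j$ of the last equation reads
$\si_j+[n_{j-2},e]=0$, where the subscripts denote weights. Indeed, $\ad e$ is
injective on negative weights, so $n$ has weights $\le j-2$ and all other terms
of $\exp(\ad n)(e+\si)-e$ have weight $<j$. But $\ker(\ad f)\cap\im(\ad e)=0$ in
$\g/\F$. So both summands vanish, contrary to the choice of $j$.
\end{proof}

\section{Reduction of a diagonalizable element}\label{sec:red}

In this section we prove part (A) of the Main Theorem for a single element.

\subsection{Completion in the null directions}\label{compl}
Let $\mu\in\cX$. Denote by $\hg$ the set of formal sums $\sum x_\al$,
$x_\al\in\g_\al$, whose support lies in finitely many classes and contains, for
each $c\in\RR$, only finitely many roots with $\mu_2(\al)\ge c$. This is a Lie
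algebra. It does not depend on $\mu$, since two choices of $\mu_2$ differ by a
constant on each class. The $\mu$-degrees occurring in an element of $\hg$ have
the property that every non-empty subset has a largest element. For a graded
subspace of $\g$, a hat denotes the sums with all components in that subspace.
Thus $\hF$ is an ideal of $\hg$.

Call a finite set $\Sigma$ of classes \emph{nilpotent} if for each $a\in\bP$
there is $m$ such that $a+b_1+\cdots+b_m\notin\bP$ for all $b_i\in\Sigma$. If
$n\in\hg$ is supported in a nilpotent set, then $\exp\ad n$ is an automorphism
of $\hg$ preserving $\hF$. If moreover $n\in\g$, it is also an elementary
automorphism of $L$. Let $\cG$ be the group generated by all these automorphisms
of $\hg$. By (P2)(b) the class of a real root is a nilpotent set, so $G_\mu$
acts through $\cG$ for all $\mu\in\cX$.

We will compare $\mu$ with real gradings. Let $r\in\RR^2$ and
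$v\in\hg_{\mu<r}$. On $\supp v$ the function $\mu_1$ takes finitely many values
and $\mu_2$ is bounded above. Hence for all small $\eps>0$
\begin{equation}\label{eps}
\la=\mu_1+\eps\mu_2\quad\text{is less than}\quad\rho=r_1+\eps r_2
\quad\text{on }\supp v ,
\end{equation}
and $\la$ attains its maximum on $\supp v$ if $v\neq0$.

\begin{lemma}\label{approx}
Let $x\in\g$ be diagonalizable, $g\in\cG$, $\mu\in\cX$ and $r\ge0$. Suppose that
\[
gx\in y+\hg_{\mu<r}+\hF,\qquad y\in\g_{\mu=r}.
\]

{\rm(a)} For $\la,\rho$ as in \eqref{eps} with $\eps$ small, there is an
elementary automorphism $g'$ with $g'x\in y+\g_{\la<\rho}+\F$. It is a product
of automorphisms $\exp\ad n$, with $n\in\g$ supported in a nilpotent set.

{\rm(b)} If $r>0$, then $y$ is locally nilpotent.

{\rm(c)} If $r=0$, then $y$ acts diagonalizably on $\g_{\mu=0}$.
\end{lemma}

\begin{proof}
(a) By \eqref{eps} we have $gx\in y+\hg_{\la<\rho}+\hF$. Write
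$g=\prod\exp\ad n_i$. Let $g'$ be obtained by deleting from each $n_i$ the
components with $\mu_2<-c$. The elements $gx$ and $g'x$ are values of one Lie
polynomial, independent of $c$, and are supported in a finite set of classes
which is also independent of $c$. So the maximum of $\la$ on $\supp(gx-g'x)$
tends to $-\infty$ as $c\to\infty$. For large $c$ it is less than $\rho$, and
(a) follows.

(b) We may assume $\rho>0$. Let $M$ be a quotient of the series \eqref{F2}. The
diagonalizable element $g'x$ acts on $M$ as $y$ plus terms of $\la$-degree
$<\rho$. Let $v\in M$ be homogeneous. If $y^mv\ne0$ for all $m$, then the
vectors $(g'x)^mv$ have increasing highest degrees. They are then linearly
independent, which is impossible. So $y$ is locally nilpotent on each $M$, and
hence on $L$.

(c) Now $\rho=0$. The element $g'x$ acts diagonalizably on
$(\g/\F)_{\la\le0}/(\g/\F)_{\la<0}$, and its action there is that of $y$. So $y$
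acts diagonalizably on the image of $\g_{\mu=0}$ in $\g/\F$. As
$\F\cap\g_{\mu=0}$ is central, this proves (c).
\end{proof}

\begin{lemma}\label{slice}
Let $\mu\in\cX$ and $r>0$, let $(e,h,f)$ be a $(\mu,r)$-triple, and let $\nu$ be
as in \eqref{nu}. Then every $z\in e+\hg_{\mu<r}$ is $\cG$-conjugate to an
element
\[
e+\si+\tau,\qquad\si,\tau\in\hg_{\mu<r},\quad
\si\in\hg_{\nu>0},\quad[f,\si]=0,\quad\tau\in\hg_{\nu\le0}.
\]
\end{lemma}

\begin{proof}
Let $\n=\g_{\mu<0}\cap\g_{\nu>0}$. This subalgebra has negative weights. Its
classes satisfy $\mu_1\le0\le\nu_1$, so they form a finite set $\Sigma$ by
\eqref{tits1}. This set is nilpotent. Indeed, a class $a+b_1+\cdots+b_m$ with
$b_i\in\Sigma$ lies in the finite set $\{\mu_1\le\mu_1(a),\ \nu_1\ge\nu_1(a)\}$,
on which $h$ is bounded, whereas its weight is at most $h(a)-m$. Thus
$\widehat\n$ is a nilpotent Lie algebra, and $\exp\ad\widehat\n$ is a subgroup
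of $\cG$.

We have $\g=[e,\g]\oplus\ker(\ad f)$, compatibly with $\mu$ and $\nu$, and
$\ad e$ is injective on $\n$. So each $z\in e+\hg_{\mu<r}$ is uniquely of the
form
\[
z=e+[e,n(z)]+\si+\tau,
\]
with $n(z)\in\widehat\n$ and $\si,\tau$ as in the statement. By \eqref{eps} we
can choose $\la$, $\rho$ and $c>0$ such that $z-e$ has $\la$-degrees
$\le\rho-c$. Put $z_1=z$ and $z_{i+1}=\exp(\ad n(z_i))z_i$.

We claim that $z_i-e$ has $\la$-degrees $\le\rho-c$ and $n(z_i)$ has
$\la$-degrees $\le-ic$. This holds for $i=1$. If it holds for $i$, then
\[
z_{i+1}=z_i-[e,n(z_i)]+(\text{terms of $\la$-degree}\le\rho-(i+1)c),
\]
which gives the claim for $i+1$. By the Campbell--Hausdorff formula,
$z_i=\exp(\ad m_i)z$ for a sequence $m_i$ which converges $\la$-adically to some
$m\in\widehat\n$. Then $n(\exp(\ad m)z)=0$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{red}
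Let $x\in\g$ be diagonalizable. Then there are $\la\in\Hom(\Gamma,\RR)$ and an
elementary automorphism $g$, of the form described in
Lemma~{\rm\ref{approx}(a)}, such that $gx\in H+\g_{\la<0}+\F$.
\end{theorem}

\begin{proof}
It suffices to find $g\in\cG$ and $\mu\in\cX$ with
\begin{equation}\label{goal}
gx\in\hg_{\mu\le0}+\hF .
\end{equation}
Indeed, by Lemma~\ref{approx}(c) and (G2) we can then arrange that the component
of degree $0$ lies in $H$, and Lemma~\ref{approx}(a) finishes the proof.

Suppose that \eqref{goal} never holds. Then for any $g$ and $\mu$, the largest
$\mu$-degree $r$ in which $gx$ has a component outside $\F$ is positive. This
component is locally nilpotent by Lemma~\ref{approx}(b). By Proposition~\ref{JM}
there are therefore $g\in\cG$, $\mu\in\cX$, $r>0$ and a $(\mu,r)$-triple
$(e,h,f)$ with
\begin{equation}\label{datum}
gx\in e+\hg_{\mu<r}+\hF .
\end{equation}
Among all such data choose one for which $B(h,h)$ is maximal. This is possible
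by Lemma~\ref{finite}.

After changing $g$ we may assume that $gx\equiv e+\si+\tau$ as in
Lemma~\ref{slice}. Write $\si=\sum\si_{t,j}$, where $\si_{t,j}$ has $\mu$-degree
$t$ and weight $j$. Each $\si_{t,j}$ commutes with $f$, and we discard those
which lie in $\F$. If none is left, then \eqref{goal} holds for $\nu\in\cX$. So
some are left. They satisfy $j\le0$ and $jr/2<t<r$. Only finitely many $j$
occur, and for each of them there is a largest $t$. We can therefore define
\[
s=\min\Big\{\frac{r-t}{2-j}:\ \si_{t,j}\ne0\Big\},\qquad 0<s<\frac r2 .
\]
Put $\mu'=\mu-sh$ and $r'=r-2s$. Then $\mu'\in\cX$ by Lemma~\ref{finite},
$r'>0$, and $(e,h,f)$ is a $(\mu',r')$-triple.

A term of $\mu$-degree $t$ and weight $j$ has $\mu'$-degree
\[
r'-\big((r-t)-s(2-j)\big).
\]
For the terms of $\si$ this is at most $r'$. Equality holds for a non-empty
finite set of them, whose sum we call $\si'$. For the terms of $\tau$ it is less
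than $r'$. This follows from $t<r$ if $j\ge2$, and from $r-t\ge(2-j)r/2$ if
$j<2$. Thus
\[
gx\in e+\si'+\hg_{\mu'<r'}+\hF,\qquad[f,\si']=0,\quad\si'\notin\F .
\]
By Lemma~\ref{approx}(b), $e+\si'$ is locally nilpotent.
Proposition~\ref{grow} now provides data as in \eqref{datum} with a larger value
of $B(h,h)$. This contradiction proves the theorem.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Completion along a real grading}\label{nov}
Fix $\la\in\Hom(\Gamma,\RR)$. Let $\tL$ be the Lie superalgebra of formal sums
$\sum x_\al$ having, for each $c\in\RR$, only finitely many non-zero terms with
$\la(\al)\ge c$. We give it the topology defined by $\la$-degrees, with $k$
discrete. Then $L$ is dense in $\tL$, the projections $\tL\to L_\al$ are
continuous, and finite-dimensional subspaces are closed. The invariant form
extends to $\tL$. A tilde will denote closure in $\tL$.

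\begin{lemma}\label{formal}
Let $A\subset H+\g_{\la<0}+\F$ be a finite-dimensional toral subalgebra, and let
$\g^A$ be its centralizer in $\g$. Then there is an isometric automorphism $u$
of the topological superalgebra $\tL$ such that
\begin{enumerate}
\item[\rm(a)] $u(A)\subset H$ and
$u^{-1}(H)\subset H+\tg_{\la<0}+\widetilde\F$;
\item[\rm(b)] the closure of $u(\g^A)$ contains $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c,M>0$ with $A\subset H+\g_{\la\le-c}+\F_{\la\le M}$. Let $\m_i$ be the
closed span of the brackets of at least $i$ root vectors from $\g_{\la\le-c}$ or
$\F_{\la\le M}$, and put $\m=\m_1$. Let $N$ be the length of the series
\eqref{F2}. A product of $i\geq N$ operators $\ad v$, with $v$ such root
vectors, vanishes if $N$ of the $v$ lie in $\F$. Otherwise it raises
$\la$-degrees by at most $NM-(i-N)c$. Hence the $\m_i$ tend to $0$, and $\ad n$
is topologically nilpotent for $n\in\m$. The $\exp\ad n$, $n\in\m$, form a group
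of continuous isometric automorphisms of $\tL$. We will find $u$ in this group.
The second part of (a) is then automatic.

For $a\in A$ let $a_0$ be its component in $H$. Call a root \emph{resonant} if
it vanishes on all $a_0$. Let $\tL^0$ and $\m^0$ be the parts of $\tL$ and $\m$
supported on resonant roots. Suppose that $A$ has been conjugated so that each
$a$ has become $a_0+n(a)$, with $n(a)\in\m^0+\m_i$. This holds initially for
$i=1$. Since $A$ is abelian, a non-resonant root $\al$ satisfies
\[
\al(a_0)\,n(b)_\al-\al(b_0)\,n(a)_\al\in\m_{i+1}\qquad(a,b\in A).
\]
For each such $\al$ choose $b$ in a fixed basis of $A$ with $\al(b_0)\ne0$, and
put $v_\al=n(b)_\al/\al(b_0)$. Then $v=\sum v_\al\in\m_i$, and after applying
$\exp\ad v$ we have $n(a)\in\m^0+\m_{i+1}$. In the limit we obtain $u$ with
\[
u(a)=a_0+n(a),\qquad n(a)\in\m^0 .
\]

The projection $\pi\colon\tL\to\tL^0$ commutes with $\ad u(a)$. On $\tL^0$ this
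operator equals $\ad n(a)$, so it has no non-zero eigenvalue there. Now $u(\g)$
is spanned by common eigenvectors of $u(A)$, and $\pi$ kills those with a
non-zero eigenvalue. Hence $\pi u(\g)=\pi u(\g^A)$. This space is centralized by
$u(A)$. It is dense in the even part of $\tL^0$, which contains $H$, because
$u(\g)$ is dense in $\tg$. So $u(A)$ centralizes $H$, that is, $u(A)\subset H$.

It follows that $n(a)\in H$ is topologically nilpotent, hence central. So
$\tL^0$ is the centralizer of $u(A)$, and $\pi u(\g^A)=u(\g^A)$. This gives (b).
\end{proof}

\subsection{Proof of part (A)}\label{pfA}
First let $A$ be a toral subalgebra with a finite basis $a_1,\ldots,a_d$. Let
$K=k(t_1,\ldots,t_d)$ be a rational function field.

The pair $(L_K,H_K)$ obtained by extending scalars is polarized. Indeed, a
locally nilpotent even root vector of $L_K$ can be scaled so as to have
polynomial coefficients, and then all its specializations are locally nilpotent
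on $L$. Since $k$ is infinite, $L_K$ has the same real roots as $L$, and $\F_K$
satisfies (P3).

The element $x=\sum t_ia_i$ is diagonalizable on $L_K$, and its centralizer in
$\g_K$ is $(\g^A)_K$. Theorem~\ref{red} gives $g$ and $\la$ with $gx\in
(H+\g_{\la<0}+\F)_K$. Apply Lemma~\ref{formal} over $K$ to the line spanned by
$gx$. The algebra $ug(A)$ centralizes $ug((\g^A)_K)$, hence $H_K$ by part (b) of
that lemma. So $ug(A)\subset H_K$, and part (a) yields
\[
g(A)\subset(H+\g_{\la<0}+\F)_K .
\]
The automorphism $g$ is a product of finitely many $\exp\ad n_i$, with
$n_i\in\g_K$ supported in nilpotent sets. Choose a point of $k^d$ at which the
finitely many coefficients of the $n_i$ are defined. Specializing at this point
gives an elementary automorphism $g_0$ of $L$ with $g_0(A)\subset
H+\g_{\la<0}+\F$.

Lemma~\ref{formal}(a), now over $k$, shows that $\dim A\le\dim H$. An arbitrary
toral subalgebra is abelian, so its finite-dimensional subspaces are toral
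subalgebras and satisfy this bound. It is therefore itself finite-dimensional,
and (A) is proved. \hfill$\square$

\subsection{Proof of part (B)}\label{pfB}
Let $H'$ be a Cartan subalgebra. Elementary automorphisms preserve the form, so
by (A) we may assume that $H'$ is finite-dimensional and contained in
$H+\g_{\la<0}+\F$. Let $u$ be given by Lemma~\ref{formal} for $A=H'$. Since
$\g^{H'}=H'$ and $u(H')$ is closed, parts (a) and (b) of the lemma give
$u(H')=H$.

As $L$ is spanned by common eigenvectors of $H'$, its image $u(L)$ is spanned by
common eigenvectors of $H$. Any such vector in $\tL$ lies in a single root
space. Thus
\[
u(L)=\textstyle\bigoplus_\al\,\big(u(L)\cap L_\al\big).
\]
On the other hand $u(L)$ is dense in $\tL$, so it projects onto every $L_\al$.
Hence $u(L)=L$. The restriction of $u$ to $L$ is an isometric automorphism which
maps $H'$ onto $H$. This proves the Main Theorem. The Conjugacy Theorem follows
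from it by \S\ref{sec:ex}. \hfill$\square$

\end{document}
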